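\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Recognizing $f$-vectors]{Face numbers of polytopes with few vertices:
the recognition problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that recognizing the $f$-vectors of $d$-dimensional convex
  polytopes is NP-complete for $d+3$ vertices, and complete for the
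  existential theory of the reals for $d+4$ vertices.
\end{abstract}

\maketitle

\section{Introduction} \noindent
Given an integer vector $f=(f_0,\dots,f_{d-1})$, we want to decide whether it
is an \emph{$f$-vector}, that is, whether some convex $d$-polytope has
exactly $f_k$ faces of dimension $k$ for every $k$. The entries are written
in binary, and the length $d$ is part of the input. For a fixed integer $c$
let $\FV(c)$ be this decision problem restricted to vectors with
$$f_0\le d+c .$$
Recall that $\ER$ is the class of problems which reduce in polynomial time to
the solvability over $\R$ of a system of integer polynomial equations and
inequalities. It contains NP.

We will find the complexity of $\FV(c)$ for every $c$:
$$
\FV(c) \text{ is }
\begin{cases}
  \text{solvable in polynomial time} & \text{for } c\le 2,\\
  \text{NP-complete} & \text{for } c=3,\\
  \ER\text{-complete} & \text{for } c\ge 4.
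\end{cases}
$$
The first line follows from the classical list of polytopes with $d+2$
vertices \cite[\S6.1]{Gr}. The other two are Theorems \ref{thm:three} and
\ref{thm:four}. So the $f$-vectors of polytopes with $d+3$ vertices have no
characterization that can be checked in polynomial time, unless
$\mathrm P=\mathrm{NP}$. With one more vertex they do not even have short,
efficiently checkable certificates, unless $\mathrm{NP}=\ER$.

For simplicial polytopes the $g$-theorem of Billera, Lee and Stanley
\cite{BL,St} gives a numerical criterion for any number of vertices. In the
general case, Brinkmann and Ziegler \cite{BZ} showed that spheres have more
$f$-vectors than polytopes, and Sj\"oberg and Ziegler \cite{SZ} found sets of
$f$-vectors with no semi-algebraic description. Nevo \cite{Ne} proposed to
measure such sets by computational complexity. The solvability of affine
systems in the flag numbers of polytopes was recently shown to be undecidable
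\cite{Flag}. When the input describes a whole combinatorial type, hardness
goes back to Mn\"ev \cite{Mn} and Shor \cite{Sh}, and is carried over to
polytopes by Lawrence's construction (see \cite{BS}). We use that
construction as well. Our task is to make $d$ face numbers force the relevant
structure, with $d$ of polynomial size.

\section{The face polynomial}
\subsection{Gale diagrams}
Let $W=(w_1,\dots,w_n)$ be a sequence of vectors in $\R^r$, $r\ge1$. Its
members may be repeated or zero, and we always count them with multiplicity.
We call $W$ a \emph{diagram} if every open linear halfspace contains at least
two members. A set $C\subseteq[n]=\{1,\dots,n\}$ is a \emph{coface} if
$\sum_{i\in C}\lambda_iw_i=0$ for some coefficients $\lambda_i>0$. In
particular the empty set is a coface. We write $\rk C$ for the dimension of
the span of the $w_i$, $i\in C$.

\begin{theorem}[Gale, Perles; see {\cite[\S5.4]{Gr}}]\label{thm:gale}
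  For every $d$-polytope $P$ with $n=d+1+r$ vertices there is a diagram of
  $n$ vectors in $\R^r$ whose cofaces are the complements of the vertex sets
  of the faces of $P$. The face with coface $C$ has dimension $d-|C|+\rk C$.
  Every diagram arises from a polytope in this way.
\end{theorem}

Here $P$ and $\emptyset$ count as faces, so that $f_{-1}=f_d=1$. Throughout
the paper $t$ is a variable and $z=t-1$. We record the $f$-vector in the
polynomial
$$F:=\sum_{k=-1}^{d}f_k\,z^{d-k}=\sum_{C\text{ coface}}z^{|C|-\rk C}.$$
A \emph{flat} is a subspace spanned by members of $W$, the zero subspace
included. For a flat $L$ let $T_L$ be the sum of $z^{|C|}$ over the cofaces
$C$ which span $L$. Then
\begin{equation}\label{eq:flats}
  z^rF=\sum_L z^{r-\dim L}\,T_L .
\end{equation}

\subsection{Euler's relation}
The hyperplanes $w_i^\perp$, for the nonzero members $w_i\in L$, cut a flat
$L$ into relatively open cones $X$. Let $p(X)$ be the number of members
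$w_i\in L$ with $\<w_i,\cdot\>\ge0$ on $X$, and set
$$E_L:=\sum_X(-1)^{\dim X}\,t^{p(X)} .$$

\begin{definition}
  The \emph{cone part} and the \emph{flat part} of the diagram $W$ are
  $$E_W:=E_{\R^r}\quad\text{and}\quad
  R_W:=\sum_{L\ne\R^r}\bigl(z^{r-\dim L}-(-1)^{r-\dim L}\bigr)T_L .$$
\end{definition}

\begin{proposition}\label{prop:euler}
  For every flat $L$ we have
  $$E_L=\sum_{L'\subseteq L}(-1)^{\dim L-\dim L'}\,T_{L'},$$
  where $L'$ runs over flats. In particular, $z^rF=E_W+R_W$.

  If $W$ has a zero member, then $t^2$ divides $R_W$.
\end{proposition}

\begin{proof}
  Expand $t^{p(X)}=(1+z)^{p(X)}$ as the sum of $z^{|C|}$ over all sets $C$ of
  members in $L$ which are non-negative on $X$. For fixed $C$, the cones $X$
  that occur form a partition of the closed cone
  $$K_C=\{y\in L : \<w_i,y\>\ge0\text{ for all }i\in C\}.$$
  So the coefficient with which $C$ appears is the Euler characteristic of
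  $K_C$ with compact supports. This is $(-1)^{\dim K_C}$ if $K_C$ is a linear
  subspace, and $0$ otherwise. By Farkas' lemma $K_C$ is a subspace exactly
  when $C$ is a coface, and then it has dimension $\dim L-\rk C$. This proves
  the first formula. Subtracting the case $L=\R^r$ from \eqref{eq:flats}
  gives the second.

  A zero member can be added to or removed from a coface without changing the
  span. Thus it makes every $T_L$ divisible by $1+z=t$. The polynomials
  $z^j-(-1)^j$ are divisible by $t$ as well.
\end{proof}

\begin{remark}
  Identities of this kind between the linear dependences of a configuration
  and the faces of its arrangement are well known. See \cite{SW} for vectors
  in general position. For us the degenerate flats will be essential.
\end{remark}

\begin{example}
  The diagram of a triangular prism consists of three pairs of opposite
  vectors in $\R^2$. There are six rays with $p=4$ and six sectors with
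  $p=3$. Hence $E_W=t^6-6t^4+6t^3$ and $R_W=3tz^2+z^2-1$. Their sum is
  $z^2(1+5z+9z^2+6z^3+z^4)$.
\end{example}

\begin{corollary}\label{cor:upper}
  The problem $\FV(2)$ lies in $\mathrm P$, the problem $\FV(3)$ lies in
  $\mathrm{NP}$, and every $\FV(c)$ lies in $\ER$.
\end{corollary}

\begin{proof}
  Put $n=f_0$ and $r=n-d-1\le c-1$. If $r\le0$ only the simplex has to be
  checked, so let $r\ge1$. Since $r$ is bounded, $n$ vectors in $\R^r$ have
  polynomially many flats and cones. These can be listed with polynomially
  many arithmetic operations and sign tests on the coordinates \cite{EOS}.
  From the list we see whether the vectors form a diagram, and we obtain all
  $E_L$. Proposition \ref{prop:euler} then yields the $T_L$ by induction on
  $\dim L$, and with them $F$.

  For $r=1$ a diagram is determined by its numbers of positive, negative and
  zero members, and we can try all possibilities. For $r=2$ the cofaces and
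  their ranks depend only on the cyclic order of the directions $\pm w_i$. So
  we may take all members in $\{0\}\cup\{\pm(1,j):j\in[n]\}$, which gives a
  certificate of polynomial size. In general the coordinates of $W$ form a
  real certificate which a real RAM verifies in polynomial time. Every
  problem with such certificates belongs to $\ER$ \cite{EHM}.
\end{proof}

\subsection{Separating the two parts}
In general the $f$-vector only determines the sum $E_W+R_W$. If the polytope
is neighborly enough, it determines both summands.

\begin{lemma}\label{lemma:separate}
  Let $W$ be a diagram of a $d$-polytope with $n=d+1+r$ vertices, and let
  $2\le h\le d+1$. Then $f_{h-2}=\binom n{h-1}$ if and only if every open
  halfspace contains at least $h$ members of $W$.

  If this holds and $3h>n+r$, then $t^h$ divides $E_W$ and $\deg R_W<h$.
\end{lemma}

\begin{proof}
  Every $(h-2)$-face is affinely spanned by $h-1$ of its vertices, and these
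  determine it. Hence $f_{h-2}\le\binom n{h-1}$, with equality exactly when
  any $h-1$ vertices form the vertex set of a simplex face.

  Suppose that equality holds. Let $N$ index the members in an open
  halfspace. The opposite open halfspace contains a member, so
  $[n]\setminus N$ is not a coface. Thus $N$ is not the vertex set of a face,
  and $|N|\ge h$. Conversely, suppose that every open halfspace contains $h$
  members. Then the complement of any $h-1$ members still meets every open
  halfspace. It is therefore a coface of rank $r$, and the corresponding face
  has dimension $h-2$.

  For the last assertion, observe that $p(X)\ge h$ for every cone
  $X\subseteq\R^r$. On the other hand a hyperplane contains at most $n-2h$
  members. So $\deg T_L\le n-2h$ for $L\ne\R^r$, and
  $\deg R_W\le n-2h+r<h$.
\end{proof}

\begin{proposition}\label{prop:reduce}
  Let $r\in\{2,3\}$. Suppose we are given integers $n,h$ with
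  $2\le h\le n-r$ and $3h>n+r$, and polynomials $E,R\in\Z[t]$ with
  $t^h\mid E$, $\deg E\le n$ and $\deg R<h$. In time polynomial in $n$ and
  the bit size of the coefficients one can compute an instance $f$ of
  $\FV(r+1)$ for which the following are equivalent.
  \begin{enumerate}
  \item The vector $f$ is an $f$-vector.
  \item There is a diagram $W$ of $n$ vectors in $\R^r$, with at least $h$
    members in every open halfspace, such that $E_W=E$ and $R_W=R$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $d=n-r-1$. Test whether $E+R$ has the form
  $z^r\sum_{k=-1}^df_kz^{d-k}$ with $f_{-1}=f_d=1$, $f_0=n$ and
  $f_{h-2}=\binom n{h-1}$. If not, then (2) fails by Proposition
  \ref{prop:euler} and Lemma \ref{lemma:separate}. In that case we output
  $(3,4)$, which is not an $f$-vector.

  Otherwise we output $f=(f_0,\dots,f_{d-1})$. A diagram as in (2) gives a
  polytope with this $f$-vector. Conversely, let $W$ be a diagram of a
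  polytope with $f$-vector $f$. Then $E_W+R_W=E+R$. Lemma
  \ref{lemma:separate} gives the condition on halfspaces, and shows that the
  terms of degree less than $h$ on the two sides are $R_W$ and $R$.
\end{proof}

\section{Hard instances}
\subsection{Diagrams in the plane}

\begin{theorem}\label{thm:three}
  The problem $\FV(3)$ is NP-complete.
\end{theorem}

The proof rests on two lemmas. The first says what the flat part of a planar
diagram knows about it. Call a line through the origin a \emph{diameter of
type} $(a,b)$ if its two rays carry $a\ge1$ and $b\ge1$ nonzero members.

\begin{lemma}\label{lemma:diameters}
  If a diagram $W$ in $\R^2$ has no zero member, then
  \begin{equation}\label{eq:planarR}
    R_W=t(t-2)+t\sum_{\text{\rm diameters}}\bigl(t^{a+b}-t^a-t^b+1\bigr).
  \end{equation}
  Now let $q\ge3$, and let $\mathcal S$ and $\mathcal U$ be multisets of $q$
  and $2q$ positive integers with no element in common. Suppose that $W$ is
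  any diagram in $\R^2$ with
  \begin{equation}\label{eq:targetR}
    R_W=t(t-2)+t\Bigl(q+\sum_{s\in\mathcal S}t^s-\sum_{u\in\mathcal U}t^u\Bigr).
  \end{equation}
  Then $\mathcal U$ can be split into $q$ pairs whose sums form $\mathcal S$.
\end{lemma}

\begin{proof}
  Without zero members we have $T_0=1$. For a line $L$ we have
  $T_L=(t^a-1)(t^b-1)$ if $L$ is a diameter of type $(a,b)$, and $T_L=0$
  otherwise. This gives \eqref{eq:planarR}.

  In \eqref{eq:targetR} the coefficient of $t$ is $q-2\ne0$. So $W$ has no
  zero member by Proposition \ref{prop:euler}, and comparison with
  \eqref{eq:planarR} shows that there are $q$ diameters. The sum in
  \eqref{eq:planarR} therefore consists of $4q$ signed monomials. The
  absolute values of the coefficients of the bracket in \eqref{eq:targetR}
  also add up to $4q$, so none of these monomials cancel. Hence the numbers
  $a,b$ form $\mathcal U$, and the numbers $a+b$ form $\mathcal S$.
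\end{proof}

The second lemma builds diagrams with prescribed diameters.

\begin{lemma}\label{lemma:build}
  Let $1\le a_i<b_i$ be integers, $i=1,\dots,q$. Put $m=\sum b_i$ and
  $h=m-\max b_i$, and assume $h\ge2$. Then there is a diagram $W$ of $2m$
  nonzero vectors in $\R^2$, with at least $h$ members in every open
  halfspace, whose diameters have the types $(a_i,b_i)$, and for which
  $$E_W=t^{2m}+t^m\sum_{i=1}^q\bigl(1+t^{a_i-b_i}-t^{a_i}-t^{b_i}\bigr).$$
\end{lemma}

\begin{proof}
  Choose unit vectors $u_1,v_1,\dots,u_q,v_q$ with strictly increasing angles
  in $(0,\pi)$. The $i$-th block of $W$ consists of $b_i$ copies of $u_i$,
  $a_i$ copies of $-u_i$, and $b_i-a_i$ copies of $-v_i$. The diameters are
  the lines $\R u_i$.

  Let $y\ne0$. If $\<u_i,y\>$ and $\<v_i,y\>$ are both positive or both
  negative, then $b_i$ members of the $i$-th block are positive on $y$, and
  the other $b_i$ are negative. This happens for all $i$ with at most one
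  exception. It follows that at least $h$ members are positive on $y$.

  There are $2q$ sectors without an exception, and they have $p=m$. The index
  $i$ is the exception on two sectors and four rays. We list these by the
  signs of $\<u_i,y\>$ and $\<v_i,y\>$:
  $$
  \begin{array}{c|cccccc}
    \text{signs} & (+,-) & (-,+) & (0,+) & (0,-) & (+,0) & (-,0)\\ \hline
    p-m & b_i-a_i & a_i-b_i & a_i & b_i & b_i-a_i & 0
  \end{array}
  $$
  Sectors count positively, rays count negatively, and the origin contributes
  $t^{2m}$. Adding up gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
  By Corollary \ref{cor:upper} it remains to prove hardness. In the problem
  \emph{numerical matching with target sums} we are given positive integers
  $\alpha_i,\beta_i,\gamma_i$ for $i\in[k]$. We ask for a permutation $\pi$
  such that the numbers $\alpha_i+\beta_{\pi(i)}$ form the multiset of the
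  $\gamma_i$. This is NP-complete even if the integers are written in unary
  \cite[SP17]{GJ}. We may assume that $k\ge3$. We may also assume that the
  $\gamma_i$ form a submultiset of the $k^2$ sums $\alpha_i+\beta_j$, since
  otherwise the answer is no.

  Let $V$ be three times the largest of the given integers. Form the
  following multisets, where $i$ and $j$ run over $[k]$:
  \begin{align*}
    \mathcal A&=\{10V+\alpha_i\}\ \cup\
      \bigl(k-1\text{ copies of }\{14V+\alpha_i\}\bigr),\\
    \mathcal B&=\{11V+\beta_j\}\ \cup\
      \bigl(k-1\text{ copies of }\{15V+\beta_j\}\bigr),\\
    \mathcal S&=\{21V+\gamma_i\}\ \cup\
      \bigl(\{29V+\alpha_i+\beta_j\}\setminus\{29V+\gamma_i\}\bigr),\\
    \mathcal D&=\{V+\beta_j-\alpha_i\}.
  \end{align*}
  Each has $q=k^2$ elements. Put $\mathcal U=\mathcal A\cup\mathcal B$. Its
  elements are smaller than $16V$, so none of them lies in $\mathcal S$. Let
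  $m$ be the sum of the elements of $\mathcal B$, and set $n=2m$ and
  $h=m-\max\mathcal B$. Let $R$ be the right hand side of
  \eqref{eq:targetR}, and let
  $$E=t^{2m}+t^m\Bigl(q+\sum_{\delta\in\mathcal D}t^{-\delta}
  -\sum_{u\in\mathcal U}t^u\Bigr).$$
  From $m>99V$ and $\max\mathcal B<16V$ we get $3h>n+2$ and
  $\deg R\le 30V<h$. The elements of $\mathcal D$ lie between $0$ and $2V$,
  so $t^h\mid E$. Proposition \ref{prop:reduce} with $r=2$ now produces an
  instance $f$ of $\FV(3)$ in polynomial time. We claim that $f$ is an
  $f$-vector exactly when $\pi$ exists.

  \begin{itemize}
  \item Suppose that $\pi$ exists. To each $(i,j)\in[k]^2$ attach the pair
    $$(a,b)=\begin{cases}
      (10V+\alpha_i,\ 11V+\beta_j)&\text{if } j=\pi(i),\\
      (14V+\alpha_i,\ 15V+\beta_j)&\text{otherwise.}
    \end{cases}$$
    The numbers $a$, $b$, $a+b$ and $b-a$ form the multisets $\mathcal A$,
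    $\mathcal B$, $\mathcal S$ and $\mathcal D$, respectively. By Lemma
    \ref{lemma:build} and \eqref{eq:planarR} there is a diagram satisfying
    condition (2) of Proposition \ref{prop:reduce}.
  \item Suppose that $f$ is an $f$-vector. By Proposition \ref{prop:reduce}
    and Lemma \ref{lemma:diameters}, $\mathcal U$ splits into pairs whose
    sums form $\mathcal S$. In particular $k$ of the pairs have the sums
    $21V+\gamma_1,\dots,21V+\gamma_k$. Two elements of $\mathcal U$ have a sum between
    $21V$ and $22V$ only if one is some $10V+\alpha_i$ and the other is some
    $11V+\beta_j$. There are just $k$ elements of either kind, so these $k$
    pairs define the required permutation. \qedhere
  \end{itemize}
\end{proof}

\begin{remark}
  The four multisets are the projections of the lattice points $(a,b)$ in
  four directions. Reconstruction from such projections is the subject of
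  discrete tomography. The device of controlling the fourth direction by a
  translated complement is in the spirit of the hardness proofs of Gardner,
  Gritzmann and Prangenberg \cite{GGP}.
\end{remark}

A \emph{polyhedral sphere} is a cell decomposition of a sphere into
combinatorial convex polytopes, any two of which meet in a common face.

\begin{corollary}
  It is NP-hard to decide whether a given vector is the vector of face
  numbers of a polyhedral sphere.
\end{corollary}

\begin{proof}
  By Kleinschmidt's theorem \cite{Kl}, every polyhedral $(d-1)$-sphere with
  at most $d+3$ vertices is isomorphic to the boundary complex of a
  $d$-polytope. So for $f_0\le d+3$ the problem coincides with $\FV(3)$.
\end{proof}

\subsection{Diagrams in space}

\begin{theorem}\label{thm:four}
  For every $c\ge4$ the problem $\FV(c)$ is $\ER$-complete.
\end{theorem}

In this subsection a \emph{matroid} is always simple and of rank three. Thus
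it is a finite set of points, together with at least two subsets called
lines. Each line has at least two points, and any two points lie on exactly
one line. A line is \emph{short} if it has two points, and \emph{long}
otherwise. We write $\deg(x)$ for the number of lines through a point $x$. A
\emph{realization} assigns pairwise independent vectors $v_x\in\R^3$ to the
points, so that three of them are dependent exactly when the points lie on a
line. Deciding whether a matroid has a realization is $\ER$-complete
\cite{KMM}.

Give each point a positive integer weight $\omega_x$. Let $\omega(L)$ be the
total weight of a line $L$, and let $m$ be the total weight of all points.
Whether or not the matroid is realizable, we can form the polynomials
\begin{align*}
  G&=\sum_x\deg(x)\,t^{\omega_x}-\sum_Lt^{\omega(L)},\\
  Q_x&=(t^{\omega_x}-1)^2,\\
  Q_L&=t^{2\omega(L)}-2t^{\omega(L)}\sum_{x\in L}(t^{\omega_x}-1)
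      +\sum_{x\in L}Q_x-1,
\end{align*}
and
\begin{equation}\label{eq:lawrence}
\begin{split}
  E&=t^{2m}+2t^m\bigl(G(t)-G(1)-1\bigr),\\
  R&=t\sum_LQ_L+(z^2-1)\sum_xQ_x+z^3+1 .
\end{split}
\end{equation}
The \emph{Lawrence configuration} of a weighted realization consists of
$\omega_x$ copies of $v_x$ and $\omega_x$ copies of $-v_x$ for each $x$
(compare \cite{BS}).

We need three lemmas. The first computes the two parts of a Lawrence
configuration. The second shows that the cone part forces a diagram to be of
this form. The third recovers the matroid.

\begin{lemma}\label{lemma:lawrence}
  If a diagram $W$ is the Lawrence configuration of a weighted realization,
  then $E_W$ and $R_W$ are given by \eqref{eq:lawrence}. Every open halfspace
  contains at least $m-\max_L\omega(L)$ members of a Lawrence configuration.
\end{lemma}

\begin{proof}
  Let $y\ne0$, and let $e$ be the total weight of the points $x$ with
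  $\<v_x,y\>=0$. Then $m-e$ members are positive on $y$, and $m+e$ are
  non-negative. This proves the last assertion.

  In the arrangement in $\R^3$, each line $L$ of the matroid gives two rays
  with $p=m+\omega(L)$. Each point $x$ gives $2\deg(x)$ two-dimensional cones
  with $p=m+\omega_x$. All open cones have $p=m$, and by Euler's formula
  there are $2G(1)+2$ of them. This gives $E_W$.

  We have $T_0=1$, and $T_{\R v_x}=Q_x$. The plane spanned by a line $L$ of
  the matroid is cut into the origin, two rays for each $x\in L$, and $2|L|$
  sectors. Their values of $p$ are $2\omega(L)$, $\omega(L)+\omega_x$ and
  $\omega(L)$, respectively. By Proposition \ref{prop:euler} the polynomial
  $T$ of this plane is $Q_L$. This gives $R_W$.
\end{proof}

\begin{lemma}\label{lemma:symmetric}
  Let $W$ be a diagram of $2m$ nonzero vectors in $\R^3$ such that $t^m$
  divides $E_W$. Then, up to positive rescaling of its members, $W$ is the
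  Lawrence configuration of a weighted realization of some matroid, with
  total weight $m$.
\end{lemma}

\begin{proof}
  Let $X$ be a cone which is not open. Some member vanishes on $X$, and we
  can pass to an adjacent open cone on which this member is negative. This
  strictly decreases $p$. So the minimum of $p$ is attained only on open
  cones, and their contributions to $E_W$ do not cancel. Hence $p(X)\ge m$
  for all $X$.

  For an open cone we also have $p(X)+p(-X)=2m$, so $p(X)=m$. Suppose that
  two opposite rays $\pm\R_{>0}v$ carry $a$ and $b$ members. Crossing
  $v^\perp$ at a generic point changes $p$ by $\pm(a-b)$. Therefore $a=b$.
  Since $W$ spans $\R^3$, the one-dimensional flats realize a matroid of rank
  three, and these common multiplicities are its weights.
\end{proof}

Call a matroid \emph{marked} if every long line contains a point which lies
on no other long line. For a matroid with point set $[N]$ define the
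\emph{standard weights}
$$\omega_i=7N^3+2Ni^2+i .$$
With $B=7N^3$ we have $B<\omega_i\le10N^3<\tfrac32B$. For $i\ne j$ we have
$i+j<2N$. So the sum $\omega_i+\omega_j$ determines $i+j$ and $i^2+j^2$, and
hence the pair $\{i,j\}$. Weights of polynomial size cannot tell all larger
subsets apart. The marks make up for this.

\begin{lemma}\label{lemma:decode}
  Let $M$ be a marked matroid with the standard weights. If a weighted
  matroid $M'$ has the same total weight and the same polynomial $G$, then
  $M'$ is isomorphic to $M$.
\end{lemma}

\begin{proof}
  A line is heavier than each of its points. So the least weight of a point
  of $M'$ is the least exponent in $G$, which exceeds $B$. In both matroids
  all lines are therefore heavier than $2B$, and the terms of $G$ of degree
  at most $2B$ come from points only. It follows that each $\omega_i$ is the
  weight of some point of $M'$. The $\omega_i$ are distinct, and they already
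  add up to the total weight. So $M'$ has one point of each weight $\omega_i$
  and no others. Identify the two point sets accordingly. Comparing
  coefficients in $G$, we find that every point has the same degree in $M$
  and $M'$, and that the multisets of line weights agree.

  In either matroid a line is short exactly when its weight is less than
  $3B$. A short line is determined by its weight. Hence $M$ and $M'$ have the
  same short lines.

  Let $L$ be a long line of $M$, and let $x\in L$ lie on no other long line.
  Then $\deg(x)-1$ short lines pass through $x$, in $M'$ as well as in $M$.
  So $M'$ has exactly one further line through $x$. It consists of $x$ and
  all points not joined to $x$ by a short line. That is, it equals $L$. Thus
  every line of $M$ is a line of $M'$. These lines cover all pairs of points,
  so $M'$ has no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
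  By Corollary \ref{cor:upper} it suffices to reduce the realizability of a
  matroid $M_0$ to $\FV(4)$. Add one new point to each long line of $M_0$,
  and let $N_0$ be the resulting number of points. Then add $5N_0$ further
  points, which we call free. Every pair of points which is not yet on a line
  becomes a short line. The result is a marked matroid $M$ with $N=6N_0$
  points. A realization of $M$ restricts to one of $M_0$. Conversely, a
  realization of $M_0$ extends to $M$: choose the new points one at a time,
  generically on their lines or generically in the projective plane.

  Give $M$ the standard weights, and let $\mu$ be the largest weight of a
  line. No line has more than $N_0$ points, so $\mu\le10N^3N_0$, while
  $m>42N^3N_0$. In particular $m>3\mu+3$. Put $n=2m$ and $h=m-\mu$, and define
  $E$ and $R$ by \eqref{eq:lawrence}. Then $3h>n+3$, $t^h\mid E$, and
  $\deg R\le2\mu+3<h$. Since $n\le20N^4$, Proposition \ref{prop:reduce} with
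  $r=3$ produces an instance $f$ of $\FV(4)$ in polynomial time.

  If $M$ is realizable, then $f$ is an $f$-vector by Lemma
  \ref{lemma:lawrence} and Proposition \ref{prop:reduce}.

  Conversely, suppose that $f$ is an $f$-vector. We obtain a diagram $W$ of
  $2m$ vectors in $\R^3$ with $E_W=E$ and $R_W=R$. As $Q_x(0)=1$ and
  $Q_L(0)=|L|-1$, the coefficient of $t$ in $R$ is
  $$\sum_L(|L|-1)-2N+3 .$$
  This is positive, because the lines through two given free points
  contribute $2N-3$ to the sum, and there are other lines. So $W$ has no zero
  member by Proposition \ref{prop:euler}. By Lemma \ref{lemma:symmetric} we
  may take $W$ to be the Lawrence configuration of a realizable weighted
  matroid $M'$ of total weight $m$. The polynomial $G$ of a weighted matroid
  has no constant term, so by Lemma \ref{lemma:lawrence} it can be read off
  from the cone part. Hence $M'$ and $M$ have the same $G$. Lemma
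  \ref{lemma:decode} shows that $M\cong M'$ is realizable.
\end{proof}

\subsection{Many vertices}
Theorem \ref{thm:four} shows that the unrestricted recognition problem is
$\ER$-hard. We have not shown that it lies in $\ER$. When $f_0-d$ is
unbounded, a diagram may have exponentially many flats, and the verification
in Corollary \ref{cor:upper} is no longer polynomial. Also, both reductions
let the dimension grow with the instance. They do not address the
fixed-dimensional questions of \cite{Ne}.

\end{document}
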